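\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sysrounding}{\textsc{SystematicRounding}\xspace}
\newcommand{\Bestrep}{\textsc{BestRepresentative}\xspace}

\title{Best-of-Both-Worlds Proportionality \\ by Two-for-One Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider lotteries over committees when voters have additive, antichain single-peaked preferences. Avramidis, de Berg, and Schmidt-Kraepelin proved that ex-ante $(\alpha,\beta)$-fractional core stability can be guaranteed together with ex-post JR and PJR exactly when $\alpha\beta\geq2$, and that \Bestrep followed by systematic rounding attains this bound. We give a simpler proof of this result, for the same rule and the same domain. The ex-ante guarantee follows from an exchange argument: every candidate that a coalition wants more of is traded for at most two candidates it has already paid for, and one member of the coalition accepts all of these trades. The ex-post guarantee follows from one application of lower quota. Neither argument decomposes utilities into layers or treats single-peaked preferences as a separate case.
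\end{abstract}

\section{Introduction}\label{sec:intro}

In a proportional committee election, every group of voters should control a number of seats that matches its size. Since this number is rarely an integer, it is natural to draw the committee at random. Best-of-both-worlds proportionality \citep{aziz2023} asks that such a lottery be fair \emph{ex ante}, in terms of its selection probabilities, and that it remain fair \emph{ex post}, whichever committee is drawn.

A strong ex-ante goal is fractional core stability, and two basic ex-post goals are justified representation (JR) and proportional justified representation (PJR). These goals conflict even for single-peaked additive preferences, and \citet{avramidis2026} determined by how much. Suppose that a deviating coalition must raise its members' utilities by a factor greater than $\alpha$ while using only a $1/\beta$ fraction of its share. If $\alpha\beta<2$, then no rule satisfying ex-post JR or PJR can exclude such deviations. If $\alpha\beta\geq2$, then a greedy rule followed by systematic rounding excludes them and satisfies both axioms, even on the larger domain of antichain single-peaked preferences. These statements are Theorems~10 and~11 of their paper. We give short, self-contained proofs of both (Theorems~\ref{thm:lower} and~\ref{thm:upper}).

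\paragraph{Our contributions}
\emph{The ex-ante guarantee.}
The original proof splits each utility function into layers, chooses a violated layer for each deviating voter, and passes to a minimal cover by these layers. It then shows that only fully selected candidates can be covered three times, edits the cover to remove such overlaps, and double counts. We replace these steps by an exchange argument. A comparison of three candidates shows that any candidate demanded by the coalition has two \emph{substitutes}, one on each side (Lemma~\ref{lem:substitutes}). Trading candidates for their substitutes at most doubles the size of a deviation, which explains the factor $2$.

\emph{The ex-post guarantee.}
The original proof establishes an inequality for every utility level. For each level, it chooses an antichain by a case distinction and rounds again on the resulting subinstance. We use a single level and a single antichain, which depends only on the fractional committee.

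\emph{The lower bound.}
We keep the original family of instances, and identify its unique (P)JR committee by exhibiting $k$ disjoint sets that the committee would otherwise have to meet with only $k-1$ seats.

\paragraph{Related Work}
\emph{Best-of-both-worlds committee elections.}
The framework was brought to committee voting by \citet{aziz2023}. Without a domain restriction, ex-post JR conflicts with ex-ante Pareto optimality already for approval ballots \citep{jin2026}. The theorems proved here, the domain, and the additive version of \Bestrep are all due to \citet{avramidis2026}, whose proofs are the only earlier ones we know of. The rule originates with \citet{pierczynski2021}, and systematic rounding with \citet{madow1949}.

\emph{Related proof techniques.}
For single-peaked preferences, comparing an outsider with its nearest committee members on both sides is a familiar device; see the work of \citet{aziz2017} on local stability. Lemma~\ref{lem:substitutes} is a version of it for antichain single-peaked preferences. Its proof extracts a small antichain, as does the proof of the multiplicity claim of \citet{avramidis2026}. Their covering step, which we avoid, parallels the classical covering lemma behind the constant $2$ in the uncentered Hardy--Littlewood maximal inequality (see \citealp{melas2003}). Finally, testing a proportionality axiom at one unelected candidate is the idea behind PJR+ and EJR+ \citep{brill2023}, which \citet{skowron2026} also uses for additive utilities.

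\section{Preliminaries}\label{sec:prelim}

An \emph{election} consists of a set $N$ of $n$ voters, a set $C$ of $m$ candidates, a utility function $u_i\colon C\to\mathbb R_{\geq0}$ for each voter $i$, and an integer $k$ with $1\leq k\leq m$. For a function or vector $f$ on $C$ and a set $T\subseteq C$, we write $f(T)$ for the sum of its values on $T$. For $y\in[0,1]^C$, we put $u_i(y)=\sum_{c\in C}y_cu_i(c)$. \emph{Committees} are the $k$-element subsets of $C$, \emph{fractional committees} are the vectors $x\in[0,1]^C$ with $x(C)=k$, and \emph{coalitions} are the nonempty subsets of $N$.

The selection probabilities of a lottery over committees form a fractional committee, which the lottery \emph{implements}. \emph{Ex-ante} properties refer to this vector, while \emph{ex-post} properties must hold for each committee drawn with positive probability.

\smallskip
\noindent\textbf{$(\alpha,\beta)$-Fractional Core Stability:}
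Let $\alpha,\beta\geq1$. A coalition $S$ \emph{$(\alpha,\beta)$-blocks} $x$ through $y\in[0,1]^C$ if $y(C)\leq k|S|/(\beta n)$ and $u_i(y)>\alpha u_i(x)$ for all $i\in S$. If there is no such pair $(S,y)$, then $x$ is \emph{$(\alpha,\beta)$-fractionally core stable}.

\smallskip
Given $T\subseteq C$ and $\tau\colon C\to\mathbb R_{\geq0}$, call a coalition $S$ \emph{$(\tau,T)$-cohesive} if $|T|\leq k|S|/n$ and all its members value each $c\in T$ at $\tau(c)$ or more. The two ex-post axioms make the following demands on a committee $W$.

\smallskip
\noindent\textbf{Justified Representation (JR) \citep{peters2021}:}
Each $(\tau,\{t\})$-cohesive coalition has a member $i$ with $u_i(W)\geq\tau(t)$.

\smallskip
\noindent\textbf{Proportional Justified Representation (PJR) \citep{los2022}:}
Each $(\tau,T)$-cohesive coalition $S$ has $\sum_{c\in W}\max_{i\in S}u_i(c)\geq\tau(T)$.

\section{Rounding Fractional Committees}\label{sec:rounding}

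Fix a linear order $\triangleright$ on $C$, which we read from left to right. An \emph{interval of} a set $M\subseteq C$ is a possibly empty set of candidates that are consecutive in the restriction of $\triangleright$ to $M$.

\smallskip
\noindent\textbf{Systematic rounding \citep{madow1949}:}
Cut $[0,k)$ into half-open segments, one of length $x_c$ for each candidate $c$, arranged according to $\triangleright$. For a uniformly random $\theta\in[0,1)$, mark the $k$ points $\theta,\theta+1,\dots,\theta+k-1$. The outcome consists of the candidates whose segments are marked.

\smallskip
No segment receives two marks, so every outcome is a committee. The segment of $c$ is marked with probability $x_c$; it is always marked if $x_c=1$ and never if $x_c=0$. Candidates of these last two kinds cause no rounding error, so the usual lower-quota property of intervals extends as follows.

\begin{lemma}\label{lem:quota}
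Let $W$ be an outcome of \sysrounding on $(x,\triangleright)$, and let $M\subseteq C$ contain all candidates $c$ with $0<x_c<1$. If $H\subseteq C$ and $H\cap M$ is an interval of $M$, then $|W\cap H|>x(H)-1$.
\end{lemma}

\begin{proof}
Let $J$ be the smallest interval of $C$ containing $H\cap M$. The sets $H$ and $J$ differ only outside $M$, where $x$ equals the incidence vector of $W$. Hence, $|W\cap H|-x(H)=|W\cap J|-x(J)$. The right-hand side exceeds $-1$, because the segments of $J$ form one half-open segment of length $x(J)$, which contains at least $\lfloor x(J)\rfloor$ marks.
\end{proof}

\section{Substitutes under Antichain Single-Peakedness}\label{sec:substitutes}

We recall the preference domain and then prove the property that drives the exchange argument.

\smallskip
\noindent\textbf{Dominance:}
Candidate $c$ \emph{dominates} candidate $d$ if all voters weakly prefer $c$ to $d$ and at least one does so strictly. An \emph{antichain} is a set of candidates none of which dominates another.

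\smallskip
\noindent\textbf{Antichain single-peakedness \citep{avramidis2026}:}
An election is \emph{single-peaked on} $M\subseteq C$ if $u_i(b)\geq\min\{u_i(a),u_i(c)\}$ for all voters $i$ and all $a\triangleright b\triangleright c$ in $M$. In that case, every set $\{c\in M:u_i(c)\geq\varphi\}$ is an interval of $M$. With respect to $\triangleright$, the election is \emph{single-peaked} if this holds on $C$, and \emph{antichain single-peaked} if it holds on every antichain.

\begin{lemma}\label{lem:substitutes}
In an antichain single-peaked election, let $q\in C$, and let $B\subseteq C\setminus\{q\}$ contain no candidate dominated by $q$. Then there is a set $R\subseteq B$ of at most two \emph{substitutes} such that every voter who weakly prefers some member of $B$ to $q$ also weakly prefers some member of $R$ to $q$.
\end{lemma}

\begin{proof}
For $p\in B$, let $N_p=\{i\in N:u_i(p)\geq u_i(q)\}$. We show that if $p,p'\in B$ lie on the same side of $q$, then one of $N_p,N_{p'}$ contains the other. Otherwise, there are voters $i$ and $j$ with
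\[
u_i(p)\geq u_i(q)>u_i(p')
\qquad\text{and}\qquad
u_j(p')\geq u_j(q)>u_j(p).
\]
Thus, each of $p$ and $p'$ is some voter's unique worst candidate in $\{p,p',q\}$. In particular, neither of them dominates a member of this triple, and by assumption nor does $q$. So the triple is an antichain. But its middle candidate is $p$ or $p'$, which contradicts single-peakedness on the triple.

Now form $R$ by taking, on each side of $q$ that meets $B$, one $p\in B$ for which $N_p$ is largest. Then $\bigcup_{p\in R}N_p=\bigcup_{p\in B}N_p$, as required.
\end{proof}

\section{Ex-ante Approximate Core Stability}\label{sec:threshold}

We now prove that $\alpha\beta=2$ is the threshold for compatibility with ex-post JR and PJR, starting with the impossibility below it.

\subsection{Lower Bound}

\begin{theorem}[\citealp{avramidis2026}]\label{thm:lower}
Let $\alpha,\beta\geq1$ with $\alpha\beta<2$. There is a single-peaked election in which no ex-ante $(\alpha,\beta)$-fractionally core stable lottery satisfies ex-post JR, and none satisfies ex-post PJR.
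\end{theorem}

\begin{proof}
Take $k$ so large that $2(k-2)>\alpha\beta k$. There are voters $1,\dots,k$ and candidates
$p_1\triangleright q_1\triangleright p_2\triangleright\dots\triangleright q_{k-1}\triangleright p_k$.
Voter $i$ values $p_i$ at $k$, the neighbors of $p_i$ at $k-1$, and all other candidates at $0$. Applied to the coalition $\{i\}$ and the set $\{p_i\}$, either axiom forces a committee $W$ to have $u_i(W)\geq k$. One neighbor of $p_i$ alone does not achieve this.

Suppose that such a committee contains some $q_j$. It must meet $\{q_{i-1},p_i\}$ for each $i\leq j$ and $\{p_i,q_i\}$ for each $i>j$, where the nonexistent $q_0$ and $q_k$ are omitted. These $k$ sets are disjoint and avoid $q_j$, so $|W|>k$, a contradiction. Hence, the lottery always selects $\{p_1,\dots,p_k\}$, and each voter has utility $k$.

The coalition $\{2,\dots,k-1\}$ can spread its reduced share $(k-2)/\beta$ evenly over $q_1,\dots,q_{k-1}$. Each member then has utility $2(k-2)/\beta>\alpha k$, so the coalition $(\alpha,\beta)$-blocks.
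\end{proof}

\subsection{Matching Upper Bound by Exchanges}

The upper bound is attained by the following rule of \citet{pierczynski2021}, with the tie-breaking of \citet{avramidis2026}.

\smallskip
\noindent\textbf{\Bestrep:}
Start from $x=0$, and call a candidate $c$ \emph{available} as long as $x_c<1$. One after another, in any order, the voters each spend a budget of $k/n$. The current voter considers their favorite available candidates, discards those dominated by another of these favorites, and picks the first remaining candidate $c$ in $\triangleright$. They \emph{pay for} $c$ by moving budget into $x_c$ until $x_c=1$ or the budget runs out, and they pick again if budget remains.

\smallskip
Since $k\leq m$, all budgets are spent, and the output $x$ is a fractional committee. Call $c$ \emph{open} if $x_c<1$ in the output and \emph{funded} if $x_c>0$; a candidate can be both. We use only three properties of the rule.
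\begin{enumerate}
\item[(B1)] A voter who pays for $p$ weakly prefers $p$ to every open candidate.
\item[(B2)] No open candidate dominates a funded candidate.
\item[(B3)] The set $A_S$ of candidates paid for by members of a coalition $S$ satisfies $x(A_S)\geq k|S|/n$.
\end{enumerate}
Property (B1) holds because open candidates are available throughout. For the same reason, an open candidate dominating $p$ would be a favorite whenever $p$ is, so $p$ would always be discarded. This gives (B2). Property (B3) counts the money spent by $S$.

\begin{theorem}[\citealp{avramidis2026}]\label{thm:upper}
Let $\alpha,\beta\geq1$ with $\alpha\beta\geq2$, and let $x$ be the output of \Bestrep in an election that is antichain single-peaked with respect to $\triangleright$. Then \sysrounding on $(x,\triangleright)$ is ex-ante $(\alpha,\beta)$-fractionally core stable and satisfies ex-post JR and PJR.
\end{theorem}

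We prove the ex-ante and ex-post statements in turn.

\begin{proof}[Proof of $(\alpha,\beta)$-fractional core stability]
Suppose that $S$ $(\alpha,\beta)$-blocks $x$ through $y$. The utility gains are strict, so for $\alpha'$ slightly larger than $\alpha$, the vector $z^0=y/\alpha'\in[0,1]^C$ satisfies
\begin{equation}\label{eq:start}
u_i(z^0)>u_i(x)\ \text{ for all }i\in S,
\qquad\text{and}\qquad
2z^0(C)<k|S|/n\leq x(A_S).
\end{equation}

Starting from $z=z^0$, repeat the following \emph{exchange} while some candidate $q$ has $z_q>x_q$. Let
\[
B=\{p\in A_S:z_p<x_p\}.
\]
Then $q\notin B$, the members of $B$ are funded, and $q$ is open because $x_q<z_q\leq1$. By (B2), Lemma~\ref{lem:substitutes} applies and gives a set $R\subseteq B$ of at most two substitutes for $q$. With $\delta=\min_{c\in R\cup\{q\}}|z_c-x_c|$, subtract $\delta$ from $z_q$ and add $\delta$ to $z_r$ for each $r\in R$.

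Each coordinate $z_c$ only moves toward $x_c$ and never passes it, and each exchange makes one more coordinate equal to that of $x$. Hence, $z$ stays in $[0,1]^C$, and the process stops with $z\leq x$ coordinatewise. A coordinate that is lowered is never raised, so the total amount subtracted is at most $z^0(C)$. Moreover, each exchange increases $z(C)$ by at most the amount it subtracts. The final vector therefore satisfies
\[
z(C)\leq2z^0(C)<x(A_S).
\]

Consequently, some $p\in A_S$ still has $z_p<x_p$ at the end, and thus belonged to $B$ in every exchange. Let $i\in S$ be a voter who paid for $p$. In each exchange, $i$ weakly prefers $p$ to $q$ by (B1), and so weakly prefers one of the substitutes to $q$. As utilities are nonnegative, no exchange decreases $u_i(z)$. Hence, $u_i(z^0)\leq u_i(z)\leq u_i(x)$, contradicting \eqref{eq:start}.
\end{proof}

\begin{proof}[Proof of ex-post JR and PJR]
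Let $W$ be an outcome and let $S$ be $(\tau,T)$-cohesive. If $T\subseteq W$, there is nothing to prove. Otherwise, choose $t\in T\setminus W$ with $\tau(t)$ largest, and let
\[
H=\{c\in C:u_i(c)\geq\tau(t)\text{ for some }i\in S\}.
\]
Since $t\notin W$, it is open. Thus, (B1) gives $A_S\subseteq H$, and (B3) gives $x(H)\geq k|S|/n\geq|T|$.

Let $M$ be the antichain of those open candidates that no open candidate dominates. By (B2), it contains all $c$ with $0<x_c<1$. Since dominance is a strict partial order, $M$ also contains a candidate $q$ that equals or dominates $t$. The sets $\{c\in M:u_i(c)\geq\tau(t)\}$ for $i\in S$ are intervals of $M$ that all contain $q$, so their union $H\cap M$ is an interval of $M$. Lemma~\ref{lem:quota} and integrality yield
\[
|W\cap H|\geq|T|.
\]
For $T=\{t\}$, this proves JR. In general, it shows that at least $|T|-|T\cap W|=|T\setminus W|$ members of $W\cap H$ lie outside $T$. Adding their contributions to those of $T\cap W$, we obtain
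\[
\sum_{c\in W}\max_{i\in S}u_i(c)\geq\tau(T\cap W)+|T\setminus W|\,\tau(t)\geq\tau(T),
\]
which proves PJR.
\end{proof}

\section{Conclusion}

Both sides of the threshold $\alpha\beta=2$ reflect the same exchange rate. In the lower bound, one candidate $q_j$ does almost the work of its two neighbors. In the upper bound, two substitutes always suffice to replace one candidate. The ex-ante proof uses the order only through Lemma~\ref{lem:substitutes}, so on any domain where that lemma holds with $d$ substitutes in place of two, it shows that \Bestrep is $(\alpha,\beta)$-fractionally core stable for $\alpha\beta\geq d$. Our arguments do not settle the question of \citet{avramidis2026} whether another rule can combine the ex-ante guarantee with ex-post extended justified representation.

\appendix

\section{Further Material for Section~\ref{sec:rounding}}

\citet[Theorems~2 and~6]{avramidis2026} prove two more theorems about systematic rounding. Neither is needed above, but both have brief proofs in our notation. The first proof works with prefix counts, as theirs does, and avoids their case analysis and their computation of probabilities. The second is their layer argument, shortened by Lemma~\ref{lem:quota}.

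A committee $W$ meets \emph{lower quota} on $J\subseteq C$ if $|W\cap J|\geq\lfloor x(J)\rfloor$, and \emph{upper quota} if $|W\cap J|\leq\lceil x(J)\rceil$. The \emph{cyclic intervals} are the intervals of $C$ and their complements.

\begin{theorem}
For a lottery implementing $x$, the following are equivalent: (i) it is the lottery of \sysrounding on $(x,\triangleright)$; (ii) ex post, it meets both quotas on all intervals of $C$; (iii) ex post, it meets lower quota on all cyclic intervals.
\end{theorem}

\begin{proof}
Since $|W|=x(C)$, upper quota on a set is lower quota on its complement, so (ii) and (iii) are equivalent. A half-open segment of length $\lambda$ contains $\lfloor\lambda\rfloor$ or $\lceil\lambda\rceil$ marks, so (i) implies (ii).

Assume (ii), and let $W$ be in the support. For $0\leq s\leq m$, let $P_s$ consist of the first $s$ candidates, and put $e_s=|W\cap P_s|-x(P_s)$. Then $e_0=0$, and by the quotas any two of the $e_s$ differ by less than $1$. For $\theta=-\min_se_s\in[0,1)$, we get $0\leq e_s+\theta<1$, that is, $|W\cap P_s|=\lceil x(P_s)-\theta\rceil$ for all $s$. Thus, $W$ is the outcome of \sysrounding at $\theta$. As $\theta$ varies, the $0/1$ vectors $(\lceil x(P_s)-\theta\rceil-\lfloor x(P_s)\rfloor)_s$ form a chain, so the distinct ones are affinely independent. Their expectation is determined by $x$, so only one lottery over these outcomes implements $x$.
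\end{proof}

A fractional committee is \emph{dominance-respecting} if it satisfies (B2). A committee $W$ is \emph{core stable up to one candidate} if, for each coalition $S$ and each $T\subseteq C$ with $|T|\leq k|S|/n$, some $i\in S$ has $u_i(W)\geq u_i(T)$ or has $u_i(W\cup\{c\})>u_i(T)$ for some $c\notin W$.

\begin{theorem}
Let the election be antichain single-peaked with respect to $\triangleright$, and let $x$ be dominance-respecting and $(1,1)$-fractionally core stable. Then every outcome $W$ of \sysrounding on $(x,\triangleright)$ is core stable up to one candidate.
\end{theorem}

\begin{proof}
Given $S$ and $T$, stability of $x$ provides $i\in S$ with $u_i(x)\geq u_i(T)$. Let $\mu=\max_{c\notin W}u_i(c)$, with $\mu=0$ if $W=C$, and let $H^\varphi=\{c\in C:u_i(c)\geq\varphi\}$. Then
\[
u_i(x)-u_i(W)=\int_0^\infty\bigl(x(H^\varphi)-|W\cap H^\varphi|\bigr)\,d\varphi .
\]
The set $M=\{c:0<x_c<1\}$ is an antichain, so the integrand is less than $1$ by Lemma~\ref{lem:quota}. For $\varphi>\mu$, it is at most $0$ because $H^\varphi\subseteq W$. Hence, $u_i(W)+\mu>u_i(T)$ if $\mu>0$, and $u_i(W)\geq u_i(T)$ if $\mu=0$.
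\end{proof}

\end{document}
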